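\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bY}{\boldsymbol{Y}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Which priors survive weak separation?\\
A sharp threshold for Bayesian inference in mixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian methods are a common remedy when the components of a finite mixture are hard
to tell apart. We study which priors give reliable inference uniformly over the parameter
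space, allowing components to merge and weights to vanish. For a $k$-component Gaussian
location mixture, with a Dirichlet$(\alpha)$ prior on the weights and a repulsion exponent
$\beta\ge0$ on the means, we find a phase transition at $(2\alpha-\beta)(k-1)=1$. Below it, the
posterior contracts at the parametric Hellinger rate with no logarithmic factor, and the
$1-\gamma$ credible interval for each ordered mean misses with probability at most
$\gamma^{1-o(1)}$, uniformly in the sample size and in the interior parameters. At or above
it, the posterior can converge to the wrong value of a mean that is consistently estimable,
and coverage tends to zero at every credible level. With independent means the threshold is
$\alpha=1/(2k-2)$, in contrast to the value $1/2$ of fixed-parameter theory. When the
variance is unknown, every prior with a continuous positive density has zero worst-case
coverage, while the Jeffreys prior gives honest credible balls of optimal size. All of these
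results come from one criterion: the prior must be a doubling measure for the Hellinger
distance. We show that Gaussian principal stratification models, with any number of strata
and outcomes, always admit such a prior.
\end{abstract}

\section{Introduction}

Inference for the components of a finite mixture is delicate when the components overlap.
\citet{Feller} made this precise for two Gaussian components, motivated by principal
stratification. They showed that the MLE converges at rates as slow as $n^{-1/6}$ or $n^{-1/8}$,
and that it often \emph{piles up} at zero separation. Their simulations suggest similar
behavior for posterior means under default priors, and they left the choice of a suitable
prior open. The question has practical weight, because mixture models for principal strata are
commonly fit by Bayesian methods, following \citet{Imbens}.

We answer this question for the model
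\begin{equation}\label{eq:mix}
Y_1,\dots,Y_n\stackrel{\text{iid}}{\sim}P_\theta=\sum_{i=1}^k\pi_iN(\mu_i,v)=G*N(0,v),
\qquad G=\sum_{i=1}^k\pi_i\delta_{\mu_i}.
\end{equation}
Here $k\ge2$ is fixed, the weights $\pi_i$ are unknown, and the means lie in $I=[-L,L]$. The
variance $v$ may be known or unknown.

No prior can make weakly separated components easy to estimate. A good prior should instead
produce a posterior that reports the difficulty correctly, being neither confidently wrong nor
wider than necessary. An analyst does not know how well separated the components are, so this
must hold \emph{uniformly} in $\theta$. In particular it must hold when $\theta$ drifts with $n$ toward
a degenerate mixture. Under this requirement, the usual priors fail.

\subsection{Main contributions of this paper}

We first give a criterion that applies to general models (Theorem~\ref{thm:criterion}). The
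posterior contracts uniformly at rate $n^{-1/2}$ if and only if the prior is \emph{doubling}, meaning
that doubling the radius of a Hellinger ball multiplies its prior mass by a bounded factor.
Sufficiency goes back to Le Cam. The main work is to decide which priors on a mixture have this
property, and what it implies for the intervals that practitioners report.

For known variance we consider the priors
\begin{equation}\label{eq:prior}
\Pi(d\pi,d\mu)\propto g(\pi,\mu)\prod_{i=1}^k\pi_i^{\alpha-1}\,\Delta(\mu)^\beta\,d\pi\,d\mu,
\qquad \Delta(\mu)=\prod_{i<l}|\mu_i-\mu_l|,
\end{equation}
where $\alpha>0$, $\beta\ge0$, and $g$ is measurable and bounded away from zero and infinity. This family
contains the symmetric Dirichlet priors with independent means, the log-gas repulsive priors, and the
Jeffreys prior. Our main result, Theorem~\ref{thm:known}, shows that credible intervals for the
ordered means are uniformly reliable when
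\begin{equation}\label{eq:threshold}
(2\alpha-\beta)(k-1)<1,
\end{equation}
and that the worst-case asymptotic coverage is zero otherwise.

We then let the variance be unknown (Theorem~\ref{thm:unknown}). With independent means, no
value of $\alpha$ now works. The Jeffreys prior does, and we give its density in closed form up to
bounded factors. Table~\ref{tbl:summary} summarizes these findings.

\begin{table}[h]
\centering
\caption{Does the posterior contract uniformly at rate $n^{-1/2}$? Each ``no'' comes with a
sequence of parameters along which coverage tends to zero.}
\label{tbl:summary}
\begin{tabular}{lcc}
\toprule
Prior & Known variance & Unknown variance\\
\midrule
Dirichlet, $\alpha\ge 1/(2k-2)$, independent means & no & no\\
Dirichlet, $\alpha<1/(2k-2)$, independent means & yes & no\\
Jeffreys & yes & yes (interior parameters)\\
\bottomrule
\end{tabular}
\end{table}

Finally, we return to principal stratification. In the two-component model of \citet{Feller}, where
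the mixing proportion is known, flat priors are doubling. For richer models, with any number of
strata and with multivariate outcomes of unequal covariance, we show that a doubling prior exists.

\paragraph{Paper plan.} Section~\ref{sec:criterion} states the criterion. Sections~\ref{sec:known}
and~\ref{sec:unknown} treat known and unknown variance, and Section~\ref{sec:ps} treats principal
stratification. Section~\ref{sec:discussion} discusses limitations. Proofs are in the supplementary
materials.

\paragraph{Notation.} We write $h^2(P,P')=\frac12\int(\sqrt p-\sqrt{p'})^2$ and
$\chi^2(P\|P')=\int p^2/p'-1$. The closed Hellinger ball in the model is $B(P,r)$. A prior on parameters
is identified with its image on the model, and $\Pi(\cdot\mid\bY)$ is the posterior. The $l$th moment of $G$
is $m_l(G)$, and $\mu_{(1)}\le\dots\le\mu_{(k)}$ are the ordered means. The constants $c,C>0$, and those
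implicit in $\lesssim$ and $\asymp$, may depend on the model, the prior and other quantities held fixed in a
statement. They never depend on $n$, a radius, or the true parameter.

\subsection{Related literature and previous work}

First, there is a detailed theory of estimation under weak separation. \citet{HK} and \citet{WY} found
the minimax rates, \citet{Doss} compared the Hellinger distance with differences of moments, and
\citet{NLRH} track the dependence on separation. Bayesian theory mostly keeps the truth fixed.
The closest result is that of \citet{RM}. In an overfitted mixture with scalar component parameter,
they show that the extra components empty when $\alpha<1/2$. Fixed-truth results for other priors
include \citet{GHN} and \citet{Ascolani}, and \citet{PLH} study limit laws and coverage for variational
approximations. \citet{OL} obtain uniform posterior rates, up to logarithms, with priors that depend on $n$
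and with $k$ allowed to grow. We know of no earlier necessary and sufficient condition for uniform
validity in a mixture model.

Second, bounds on ratios of prior masses have long been used to prove contraction
\citep{LeCam,GGV,Birge}. We use this method together with the predictive argument of \citet{Walker}.
Judging procedures along drifting sequences is standard in work on weak identification
\citep{AC}. \citet{MN} construct priors that induce coverage in a given nonstandard experiment; our priors
serve all sample sizes at once.

Finally, we use the tridiagonal coordinates of random matrix theory \citep{DE}. Their connection with the
uniform distribution on a moment space is described by \citet{GR}, and log-gas priors for mixtures were
proposed by \citet{CWD}. \citet{Grazian} study the Jeffreys prior for mixtures and find that it is usually
improper on unbounded parameter spaces. Our parameter spaces are compact. The use of moment
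matrices under Gaussian deconvolution is due to \citet{Lindsay}.

\section{A criterion for priors}\label{sec:criterion}

Let $\cP$ be a Hellinger-compact family of positive densities satisfying two conditions.
\begin{itemize}
\item[(R1)] For some $N_0$, every ball of radius $2r$ is covered by $N_0$ balls of radius $r$.
\item[(R2)] For some $K$ and $r_0\in(0,1]$, we have $\chi^2(P\|P')\le Kh^2(P,P')$ whenever $h(P,P')\le r_0$.
\end{itemize}
We verify both for every model below. Let $\cP_0\subset\cP$ be the set of possible true values. Call $\Pi$
\emph{doubling on $\cP_0$} if, for some $C_\Pi<\infty$,
\[
0<\Pi(B(P,2r))\le C_\Pi\,\Pi(B(P,r))\qquad\text{for all }P\in\cP_0,\ r>0.
\]
Let $\widehat P$ be a measurably chosen center of a smallest ball with posterior mass at least $2/3$. The
\emph{credible ball} $\mathcal C_\gamma$ is the smallest ball centered at $\widehat P$ with posterior mass at least $1-\gamma$.

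\begin{theorem}\label{thm:criterion}
Assume (R1) and (R2).
\begin{itemize}
\item[(a)] (Doubling priors) If $\Pi$ is doubling on $\cP_0$, then for all $n\ge1$ and $M>0$,
\begin{equation}\label{eq:contract}
\sup_{P\in\cP_0}\E_P\,\Pi\big(h(P',P)>M/\sqrt n\mid\bY\big)\le Ce^{-cM^2}.
\end{equation}
Suppose also that $\cP_0$ is connected and has more than one point. Then for each $\zeta>0$ there are
$\gamma>0$, $M$ and $n_0$ such that
\begin{equation}\label{eq:honest}
\inf_{n\ge n_0}\ \inf_{P\in\cP_0}\Prob_P\big\{P\in\mathcal C_\gamma\subset B(P,M/\sqrt n)\big\}\ge1-\zeta.
\end{equation}
\item[(b)] (All other priors) If $\Pi$ is not doubling on $\cP_0$, there are $P_j\in\cP_0$, $n_j\to\infty$ and
$M_j\to\infty$ such that the posterior mass of $B(P_j,M_j/\sqrt{n_j})$ tends to zero in probability under $P_j^{n_j}$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:criterion}.

\paragraph{Optimality at each parameter value.} For a real function $\psi(\theta)$, let
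\[
\omega_\psi(\theta,r)=\sup\{|\psi(\theta')-\psi(\theta)|:h(P_{\theta'},P_\theta)\le r\}.
\]
On the event in \eqref{eq:honest}, the set $\{\psi(\theta'):P_{\theta'}\in\mathcal C_\gamma\}$ contains $\psi(\theta)$ and has
diameter at most $2\omega_\psi(\theta,M/\sqrt n)$. This holds for all $\psi$ simultaneously.

Conversely, take any interval with coverage $1-\zeta$ over the model. If
$h(P_\theta,P_{\theta'})\le\eta/\sqrt n$, the two product laws are within $\sqrt2\eta$ in total variation. The interval
therefore contains both $\psi(\theta)$ and $\psi(\theta')$ with $P_\theta$-probability at least $1-2\zeta-\sqrt2\eta$. Its length is
at least $\omega_\psi(\theta,\eta/\sqrt n)$ with that probability. Thus a doubling prior is optimal at each $\theta$ and
for each $\psi$, up to constant factors in length and in sample size.

\section{Known variance: Phase transition}\label{sec:known}

Set $v=1$ in \eqref{eq:mix}. Let $\mathrm{CI}_{i,\gamma}$ be the interval between the $\gamma/2$ and $1-\gamma/2$ posterior
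quantiles of $\mu_{(i)}$.

\begin{theorem}\label{thm:known}
The known variance model satisfies (R1) and (R2). For the prior \eqref{eq:prior}, the following holds.
\begin{itemize}
\item[(a)] (Valid regime) Suppose $(2\alpha-\beta)(k-1)<1$. Then $\Pi$ is doubling on the whole model.
Moreover, for each $\delta\in(0,L)$ and $\eta\in(0,1/2)$ there is a constant $C$ such that
\begin{equation}\label{eq:calibration}
\Prob_\theta\big\{\mu_{(i)}\notin\mathrm{CI}_{i,\gamma}\big\}\le C\gamma^{1-\eta}
\end{equation}
for all $n\ge1$, $\gamma\in(0,1)$ and $i\le k$, and all $\theta$ with means in $[-L+\delta,L-\delta]$.
\item[(b)] (Pile up regime) Suppose $(2\alpha-\beta)(k-1)\ge1$. Then $\Pi$ is not doubling. There are
parameters $\theta_n$ with means in $[0,L/2]$ and $\mu_{(k)}=L/2$ such that, for every $\tau>0$,
\[
\Pi\big(\max_i|\mu_i|>\tau\mid\bY\big)\to0\quad\text{in probability under }\theta_n.
\]
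Hence the coverage of $\mathrm{CI}_{k,\gamma}$ tends to zero for every $\gamma$. Along the same sequence, the posterior
of $\mu_{(k)}$ converges to $L/2$ under each prior in part (a).
\end{itemize}
Up to a bounded factor, the Jeffreys prior is the case $(\alpha,\beta)=(2,4)$, which is in the valid regime.
\end{theorem}

The proof is in Appendices~\ref{app:jacobi}--\ref{app:pileup}. We make three remarks.

First, \eqref{eq:calibration} places no restriction on the separation or the weights; ties and zero weights
are allowed. The exponent cannot exceed one. Indeed, for continuous $g$ and a fixed regular parameter, the
Bernstein--von Mises theorem shows that the left side tends to $\gamma$. The margin $\delta$ is needed because a
quantile interval never contains an endpoint of $I$. By \eqref{eq:contract}, the length of $\mathrm{CI}_{i,\gamma}$ is at most
$2\omega_{\mu_{(i)}}(\theta,M/\sqrt n)$ with probability at least $1-Ce^{-cM^2}/\gamma$.

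Second, the error in part (b) is caused by the prior. The data are enough to locate a component at $L/2$, yet
the posterior concludes that all the means are nearly equal. This happens for the uniform prior on the weights
whenever $k\ge2$. For $k\ge3$ it also happens for $1/(2k-2)\le\alpha<1/2$ and $\beta=0$, which is inside the range where
the fixed-truth theory of \citet{RM} is favorable.

Third, part (a) gives the exact minimax rate for the mixing measure. \citet[Proposition 1]{WY} show that
$W_1(G,G')\lesssim\max_{l<2k}|m_l(G)-m_l(G')|^{1/(2k-1)}$ for $k$-atomic measures on $I$. With \eqref{eq:contract} and
Lemma~\ref{lem:metric}, this yields
\[
\sup_G\ \E_G\int W_1(G',G)\,d\Pi(G'\mid\bY)\lesssim n^{-1/(4k-2)}.
\]

\paragraph{Where the threshold comes from.} The following heuristic is not used in the proofs. Suppose that
$k-1$ components form a tight cluster at zero, and add a component of weight $w$ at $x$. By adjusting the
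cluster we can cancel the effect of the new component on the first $2k-3$ moments. What remains has size
$wx^{2(k-1)}$. The prior mass of the configurations for which this is below $\eps$ is proportional to
\[
\int\big(\eps/x^{2(k-1)}\big)^\alpha|x|^{\beta(k-1)}\,dx=\eps^\alpha\int|x|^{-(2\alpha-\beta)(k-1)}\,dx.
\]
If the integral diverges at zero, the prior prefers to hide the new component in the cluster. That preference
becomes arbitrarily strong as the cluster tightens. The substance of part (a) is that no other degeneration
is worse than this one.

\section{Unknown variance: Pile up and the Jeffreys prior}\label{sec:unknown}

Now let $v\in[v_-,v_+]\subset(0,\infty)$ be unknown. For small $\delta>0$, let $\cP_\delta$ consist of the mixtures with means in
$[-L+\delta,L-\delta]$ and $v\ge v_-+\delta$. Let $\Gamma_t$ be the $k$-point Gauss quadrature of $N(0,t)$. Fix $v_0\in(v_-,v_+)$,
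and for $\kappa>0$ set
\begin{equation}\label{eq:badseq}
t_n=\Big(\frac{\kappa\log n}{n}\Big)^{1/(2k)},\qquad v_n=v_0-t_n,\qquad P_n=\Gamma_{t_n}*N(0,v_n).
\end{equation}
For $k=2$ this is the symmetric mixture with separation of order $(\log n/n)^{1/8}$. Up to the logarithm, it
is the slowest regime found by \citet{Feller}.

\begin{theorem}\label{thm:unknown}
The unknown variance model satisfies (R1) and (R2), and the following holds.
\begin{itemize}
\item[(a)] (Standard priors) Let $\Pi$ have a continuous positive density on
$\{\min_i\pi_i>0\}\times I^k\times[v_-,v_+]$. If $\kappa$ is small enough, then
\[
\Pi\big(v>v_n+t_n/2\mid\bY\big)\to1\quad\text{in probability under }P_n.
\]
Hence every equal-tailed credible interval for $v$ has coverage tending to zero, and $\Pi$ is not doubling
on $\cP_\delta$ for small $\delta$.
\item[(b)] (Jeffreys prior) The Jeffreys density is within constant factors of
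\begin{equation}\label{eq:jeffreys}
\Big(\prod_{i}\pi_i\Big)\,\Delta(\mu)^4\,\sum_{i}\pi_i\prod_{l\ne i}(\mu_i-\mu_l)^2 .
\end{equation}
Any prior with a density of this order is doubling on $\cP_\delta$, so \eqref{eq:contract} and \eqref{eq:honest} hold there.
Under $P_n$, its posterior for $(v-v_n)/t_n$ converges to zero.
\end{itemize}
\end{theorem}

The proof is in Appendices~\ref{app:unknown} and~\ref{app:unknown2}. Part (a) covers every Dirichlet prior,
symmetric or not, combined with truncated normal priors on the means and a truncated inverse gamma prior on the
variance. Such a posterior attributes the spread between components to the variance within them. The last
claim of part (b) shows that this error, too, is avoidable.

\section{Application to principal stratification}\label{sec:ps}

\subsection{Two strata with a known proportion}

In a trial with one-sided noncompliance, the control arm is a mixture of Compliers and Never Takers.
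The proportion of each is learned from the treated arm. This leads \citet{Feller} to model \eqref{eq:mix}
with $k=2$ and known weights $(\pi,1-\pi)$, where $0<\pi<1$.

\begin{proposition}\label{prop:two}
In this model, with $v$ known or unknown, consider a prior whose density is bounded away from zero and
infinity. It is doubling on any set of parameters at a positive distance from the boundary of the parameter space.
\end{proposition}

The proof is in Appendix~\ref{app:ps}. Thus flat priors are adequate in this design. Posterior point
summaries may still behave badly, as \citet{Feller} observe. The credible balls nevertheless satisfy
\eqref{eq:honest}, and so they report the weak separation honestly.

\subsection{General models}

Let $O$ take finitely many values and record the assignment, the observed intermediate variables and any
discrete covariates. Let $Y\in\R^D$ be the outcome. In each cell $o$ we observe a mixture over the strata $u$
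that are compatible with it:
\begin{equation}\label{eq:ps}
p_\theta(o,y)=\sum_uw_{o,u}(\theta)\,\phi\big(y;\mu_{o,u}(\theta),\Sigma_{o,u}(\theta)\big).
\end{equation}
Here $\phi$ is the normal density and $\theta$ lies in a compact set $\Theta\subset\R^m$. We assume that the weights, means
and covariances are real analytic near $\Theta$, with $w_{o,u}>0$ and $\Sigma_{o,u}$ positive definite on $\Theta$. Monotonicity
and exclusion restrictions can be imposed or dropped, and no identification condition is required. A cell with no
outcome can be given a fixed dummy distribution.

\begin{theorem}\label{thm:ps}
Model \eqref{eq:ps} satisfies (R1) and (R2), and carries a prior that is doubling on the whole model. This
prior does not depend on $n$.
\end{theorem}

The proof is in Appendix~\ref{app:ps}. Suppose the model is connected and has more than one point. Then one
credible ball gives simultaneous intervals for all principal causal effects, which are honest and optimal in
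the sense of Section~\ref{sec:criterion}. The prior comes from a general construction of \citet{VK}, and we do
not have a closed form for it.

\section{Discussion}\label{sec:discussion}

Under weak separation, priors that look equally vague can differ between uniform reliability and zero
coverage. For known variance, our results support a Dirichlet parameter below $1/(2k-2)$, or enough repulsion
to satisfy \eqref{eq:threshold}. For a common unknown variance they support \eqref{eq:jeffreys}.

Several limitations remain. First, our constants are not explicit. A guaranteed frequentist level may require a
higher credible level, although that level depends on neither $n$ nor the true parameter. Second, the means and
variances range over compact sets, and the model is assumed correct. Third, the bound \eqref{eq:calibration} for
marginal intervals is proved only for known variance; elsewhere we project credible balls. Finding explicit
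doubling priors for multivariate or heteroskedastic mixtures is a natural next problem.

\clearpage
\begin{center}
\textbf{\Large Supplementary Materials}
\end{center}
\appendix
\section{Proofs}

We often use the fact that all norms on the space of polynomials of bounded degree are equivalent. We refer to
this as \emph{norm equivalence}.

\subsection{Proof of Theorem \ref{thm:criterion}}\label{app:criterion}

Fix the true $P$, with density $p$. For $A\subset\cP$ put
\[
Z(A)=\int_A\prod_{i=1}^n\frac{p'(Y_i)}{p(Y_i)}\,d\Pi(P').
\]
Then $\E Z(A)=\Pi(A)$ and $\Pi(A\mid\bY)=Z(A)/Z(\cP)$. Let $S_0=B(P,1/\sqrt n)$, and for $l\ge1$ let
$S_l=B(P,2^l/\sqrt n)\setminus B(P,2^{l-1}/\sqrt n)$.

\begin{lemma}\label{lem:Z}
Assume (R1) and (R2), and fix $u\in(0,1)$ and $t\ge1$.
\begin{itemize}
\item[(i)] $\E Z(A)^u\le C\sum_{l\ge0}e^{-c4^l}\,\Pi(A\cap S_l)^u$.
\item[(ii)] If $\Pi(A)>0$, then $\E\{\Pi(A)/Z(A)\}^t\le\sup_{P'\in A}(\int p^{1+t}p'^{\,-t})^n$. In particular,
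$\E\{\Pi(A)/Z(A)\}\le e^{Knr^2}$ if $A\subset B(P,r)$ and $r\le r_0$.
\item[(iii)] Let $\Pi$ be doubling on $\cP_0\ni P$. Then $\E Z(\cP)^u\lesssim\Pi(S_0)^u$. If, for a fixed $C_0$,
we have $A\subset B(P,C_0/\sqrt n)$, $\Pi(A)\ge\Pi(S_0)/C_0$ and $C_0/\sqrt n\le r_0$, then
$\Prob\{\Pi(A\mid\bY)\le\gamma\}\lesssim\gamma^{1/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $l=0$ use Jensen's inequality. For $l\ge1$, split $A\cap S_l$ into at most $N_0^3$ nonempty pieces $E$,
each inside a ball of radius $2^{l-3}/\sqrt n$. Write
\[
Z(E)/\Pi(E)=\prod_if_i(Y_i)/p(Y_i),
\]
where $f_i$ is the predictive density given $Y_1,\dots,Y_{i-1}$ under the prior restricted to $E$. Hellinger balls in the
space of all densities are convex, so $h(f_i,p)\ge2^{l-2}/\sqrt n$. The inequality
$uf+(1-u)p-f^up^{1-u}\ge\min(u,1-u)(\sqrt f-\sqrt p)^2$ gives
\[
\int f_i^up^{1-u}\le1-2\min(u,1-u)\,4^{l-2}/n.
\]
Conditioning successively, $\E Z(E)^u\le e^{-c4^l}\Pi(E)^u$. Now sum, using the subadditivity of $x\mapsto x^u$.

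(ii) This is Jensen's inequality for $x\mapsto x^{-t}$, followed by (R2) when $t=1$.

(iii) The first claim follows from (i) and $\Pi(S_l)\le C_\Pi^l\Pi(S_0)$. By H\"older's inequality and (ii),
\[
\E\{Z(\cP)/Z(A)\}^{1/3}\le\{\E Z(\cP)^{1/2}\}^{2/3}\{\E Z(A)^{-1}\}^{1/3}\lesssim1.
\]
Markov's inequality gives the second claim.
\end{proof}

\paragraph{Part (a).} Let $A=B(P,r_0/\sqrt n)$ and $F=\{P':h(P',P)>M/\sqrt n\}$. The set $F$ meets $S_l$ only if
$2^l>M$. Lemma~\ref{lem:Z}(i) and doubling therefore give $\E Z(F)^{1/2}\lesssim e^{-cM^2}\Pi(A)^{1/2}$. Since
$\Pi(F\mid\bY)\le\{Z(F)/Z(A)\}^{1/3}$, H\"older's inequality and Lemma~\ref{lem:Z}(ii) prove \eqref{eq:contract}.

For \eqref{eq:honest}, choose $M_1\ge1$ so that $B(P,M_1/\sqrt n)$ has posterior mass at least $2/3$ with probability at least
$1-\zeta/3$. On this event the ball defining $\widehat P$ has radius at most $M_1/\sqrt n$ and meets $B(P,M_1/\sqrt n)$. Hence
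$h(\widehat P,P)\le2M_1/\sqrt n$.

For large $n$, connectedness gives $P_1\in\cP_0$ with $h(P_1,P)=6M_1/\sqrt n$. Let $A_1=B(P_1,M_1/\sqrt n)$. Doubling at $P_1$
gives $\Pi(A_1)\gtrsim\Pi(S_0)$. By Lemma~\ref{lem:Z}(iii) we may fix $\gamma$ so that $\Pi(A_1\mid\bY)>\gamma$ with probability at least
$1-\zeta/3$. Then $\mathcal C_\gamma$ meets $A_1$, so its radius is at least $3M_1/\sqrt n$ and it contains $P$.

Finally, choose $M_2$ so that $B(P,M_2/\sqrt n)$ has posterior mass at least $1-\gamma$ with probability at least $1-\zeta/3$. On the
intersection of the three events, $\mathcal C_\gamma\subset B(P,(M_2+4M_1)/\sqrt n)$.

\paragraph{Part (b).} If a ball centered in $\cP_0$ has prior mass zero, it also has posterior mass zero, and the claim
is immediate. Otherwise there are $P_j\in\cP_0$ and $r_j>0$ with
\[
R_j=\Pi(B(P_j,2r_j))/\Pi(B(P_j,r_j))\to\infty.
\]
By total boundedness, $\inf_{P\in\cP_0}\Pi(B(P,r))>0$ for each $r>0$, so $r_j\to0$. Take $M_j^2=\sqrt{\log R_j}$ and
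$n_j=\lceil M_j^2/r_j^2\rceil$. By Lemma~\ref{lem:Z}(ii),
\[
\Pi(B(P_j,r_j)\mid\boldsymbol Y_{n_j})\le\frac{Z(B(P_j,r_j))}{Z(B(P_j,2r_j))}
=O_P\big(e^{4K(M_j^2+1)}/R_j\big)=o_P(1).
\]
Since $M_j/\sqrt{n_j}\le r_j$, this proves the claim. \qed

\subsection{Moments and Jacobi coordinates}\label{app:jacobi}

Let $m(G)=(m_1(G),\dots,m_{2k-1}(G))$ and $d(G,G')=\|m(G)-m(G')\|_\infty$, and write $B_d$ for $d$-balls in the model. The
equivalence of $h$ and $d$ is known \citep{Doss}; we need a slightly stronger upper bound.

\begin{lemma}\label{lem:metric}
Let $G,G'$ have at most $k$ atoms in a fixed bounded interval, and let $P,P'$ be their convolutions with $N(0,1)$. Then
for each fixed $t\ge1$,
\[
h(P,P')\asymp d(G,G'),\qquad\int p^{1+t}p'^{\,-t}\le1+Cd(G,G')^2,\qquad|m_{2k}(G)-m_{2k}(G')|\lesssim d(G,G').
\]
\end{lemma}

\begin{proof}
The moment $m_l(G)$ is the expectation under $P$ of the $l$th Hermite polynomial. Cauchy--Schwarz then gives $d\lesssim h$.

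Interpolate a smooth $f$ at the at most $2k$ atoms of $G$ and $G'$. Newton's formula shows that
$|\int f\,d(G-G')|\lesssim d(G,G')\max_{l<2k}\sup|f^{(l)}|$. Taking $f(\mu)=\mu^{2k}$ gives the last claim. Taking
$f(\mu)=\phi(y-\mu)$ shows that $\xi=p/p'-1$ satisfies $|\xi(y)|\lesssim d(G,G')e^{C|y|}$. Now integrate
$(1+\xi)^{1+t}\le1+(1+t)\xi+C(\xi^2+|\xi|^{1+t})$ against $p'$. The case $t=1$ also gives $h\lesssim d$.
\end{proof}

Conditions (R1) and (R2) follow. The Fisher information $\mathcal I(\theta)$ satisfies
$u^\top\mathcal I(\theta)u=8\lim_{\tau\to0}h^2(P_\theta,P_{\theta+\tau u})/\tau^2$. By the lemma this is comparable to
$|(\partial m/\partial\theta)u|^2$. The confluent Vandermonde formula now gives
\begin{equation}\label{eq:vdm}
\sqrt{\det\mathcal I(\theta)}\asymp\Big|\det\frac{\partial m}{\partial(\pi,\mu)}\Big|=\Big(\prod_i\pi_i\Big)\Delta(\mu)^4.
\end{equation}
This is the claim about the Jeffreys prior in Theorem~\ref{thm:known}.

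We recall some standard facts on orthogonal polynomials \citep{Szego,DE}. For
$z=(a_1,b_1,a_2,\dots,b_{k-1},a_k)$ with all $b_i\ge0$, let $J(z)$ be the symmetric tridiagonal matrix with diagonal entries
$a_i$ and off-diagonal entries $\sqrt{b_i}$. Its spectral measure has moments $m_l(z)=(J(z)^l)_{11}$. This gives a
bijection between $\{z:\text{all }b_i>0\}$ and the probability measures with exactly $k$ atoms. The atoms are the
eigenvalues, and the weights are the squared first coordinates of the unit eigenvectors. The characteristic polynomial
$U_i$ of the top $i\times i$ block is the $i$th monic orthogonal polynomial, and for $i<k$,
\begin{equation}\label{eq:q}
q_i:=b_1\cdots b_i=\int U_i^2\,dG=\min_{Q\text{ monic},\ \deg Q=i}\int Q^2\,dG,
\qquad q_1\cdots q_{k-1}=\Big(\prod_i\pi_i\Big)\Delta^2 .
\end{equation}
The last identity evaluates a Hankel determinant in two ways. We set $q_0=1$ and $q_k=0$.

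The next lemma says that balls are boxes in these coordinates.

\begin{lemma}\label{lem:box}
For $z,z'$ in a fixed bounded set and $j\le k$,
\[
\max_{l\le2j-1}|m_l(z)-m_l(z')|\asymp
\max\Big\{\max_{i\le j}q_{i-1}(z)|a_i-a_i'|,\ \max_{i<j}q_{i-1}(z)|b_i-b_i'|\Big\}.
\]
\end{lemma}

\begin{proof}
Write the coordinates as $z_1,\dots,z_{2k-1}$, and put $w_l=q_{i-1}(z)$ when $z_l$ is $a_i$ or $b_i$. Expand $(J^l)_{11}$ as a sum
over closed paths starting at level 1. A path that uses $a_i$ or $b_i$ must reach level $i$, so its monomial is divisible by
$q_{i-1}$. Moreover $m_l$ depends only on $z_1,\dots,z_l$, and $z_l$ appears only in the monomial $w_lz_l$. Replace the
coordinates of $z$ by those of $z'$ one at a time, starting from the last. This gives
\[
m_l(z)-m_l(z')=w_l(z_l-z_l')+O\Big(\sum_{t<l}w_t|z_t-z_t'|\Big).
\]
Both inequalities follow by induction on $l$.
\end{proof}

The proof also shows that $\det(\partial m/\partial z)=\prod_lw_l=(q_1\cdots q_{k-1})^2/q_{k-1}$. With \eqref{eq:vdm} and \eqref{eq:q}, we
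obtain, for ordered means,
\begin{equation}\label{eq:jac}
d\pi\,d\mu=\frac{\prod_i\pi_i}{\prod_ib_i}\,dz.
\end{equation}
Put $s=2\alpha-\beta$. On the set where $J(z)$ has its spectrum in $I$, the prior \eqref{eq:prior} is therefore comparable to
\begin{equation}\label{eq:nu}
\nu(dz)=\prod_{i<k}b_i^{\alpha(k-i)-1}\,D_k(z)^{-s/2}\,dz,\qquad b_i>0.
\end{equation}
Here $D_i$ is the discriminant of $U_i$, with $D_1=1$, so that $D_k=\Delta^2$.

\begin{lemma}\label{lem:disc}
The polynomial $D_k$ has degree at most $2(k-1)$ in each coordinate. As a polynomial in $a_i$, $D_i$ has degree $2(i-1)$ and
leading coefficient $D_{i-1}$.
\end{lemma}

\begin{proof}
As one $a_i\to\infty$, only one eigenvalue is unbounded, by interlacing. Hence $D_k=O(a_i^{2(k-1)})$. As one $b_i\to\infty$, two
eigenvalues have order $\sqrt{b_i}$ and the rest are bounded. Hence $D_k=O(b_i^{2k-3})$. Finally, $U_i/a_i\to-U_{i-1}$ as
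$a_i\to\infty$. So one zero of $U_i$ is $a_i+O(1)$, and the others tend to the zeros of $U_{i-1}$.
\end{proof}

\begin{lemma}\label{lem:sublevel}
Let $Q\ne0$ be a polynomial on $\R^N$ of degree at most $m$ in each variable, and let $\|Q\|$ be its largest absolute
coefficient. If $0<u<1/m$, then $\int_{[-1,1]^N}|Q|^{-u}\le C(m,N,u)\,\|Q\|^{-u}$.
\end{lemma}

\begin{proof}
For $N=1$, write $Q=\lambda\prod_i(x-\xi_i)$, so that $\|Q\|\le2^m|\lambda|\prod_i\max(1,|\xi_i|)$. The integrals
$\int_{-1}^1\{|x-\xi|/\max(1,|\xi|)\}^{-mu}\,dx$ are bounded uniformly over complex $\xi$. H\"older's inequality gives the claim.
For general $N$, write $Q=\sum_iQ_ix_N^i$ and choose $i$ with $\|Q_i\|=\|Q\|$. The integral over $x_N$ is at most $C|Q_i|^{-u}$, and we
proceed by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:known}(a): doubling}\label{app:doubling}

Assume $s(k-1)<1$. By Lemma~\ref{lem:metric} it is enough to prove doubling for $d$-balls.

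\paragraph{Step 1: Moving into the interior.} Let $\mathcal M$ be the set of vectors $m(F)$, where $F$ ranges over all
probability measures on $I$. It is compact and convex with nonempty interior. By Gauss quadrature, each point of $\mathcal M$ is
$m(G)$ for some $G$ with at most $k$ atoms in $I$. This $G$ is unique among all measures on $\R$ with at most $k$ atoms.

Fix an interior point $m^*$ of $\mathcal M$. Given $G$ and $\eps\in(0,1]$, define $G^\circ$ by
\[
m(G^\circ)=(1-\eps)m(G)+\eps m^*.
\]
Then $d(G,G^\circ)\le\eps\operatorname{diam}\mathcal M$, and $\mathcal M$ contains the cube of radius $c_*\eps$ around $m(G^\circ)$ for a fixed $c_*>0$.
The minimum formula in \eqref{eq:q} shows that $q_i^\circ:=q_i(G^\circ)\gtrsim\eps$ for $i<k$.

Let $z^\circ$ be the coordinates of $G^\circ$, and put $\rho_i=\eps/q^\circ_{i-1}\lesssim1$. Define the boxes
\[
R(t)=\{z:|a_i-a_i^\circ|\le t\rho_i,\ |b_i-b_i^\circ|\le t\rho_i\text{ for all }i\}.
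\]
Note that $b_i^\circ/\rho_i=q_i^\circ/\eps\gtrsim1$. Let $C_1=c_*+\operatorname{diam}\mathcal M$. By Lemma~\ref{lem:box} there are constants
$0<t_0\le1\le T$ with the following properties.
\begin{itemize}
\item On $R(t_0)$ we have $b_i\asymp b_i^\circ$ and $\|m(z)-m(G^\circ)\|_\infty\le c_*\eps$. By the uniqueness above, these $z$
represent measures on $I$, and they lie in $B_d(G,C_1\eps)$.
\item Every measure in $B_d(G,2C_1\eps)$ with exactly $k$ atoms has its coordinates in $R(T)$.
\end{itemize}
Balls of radius at least $C_1$ are the whole model. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\nu(R(T))\lesssim\nu(R(t_0)).
\end{equation}

\paragraph{Step 2: The factors $b_i$.} Let $j\in\{1,\dots,k\}$ be the smallest index with $q_j^\circ\le2T\eps$. For $i<j$ we have
$b_i^\circ>2T\rho_i$, so $b_i\asymp b_i^\circ$ on all of $R(T)$. For $j\le i<k$ we have $q_i^\circ\asymp\eps$, because the $b_i^\circ$ are bounded. Hence
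\begin{equation}\label{eq:free}
b_i^\circ\asymp\rho_i\quad\text{and}\quad\rho_{i+1}\asymp1\qquad(j\le i<k).
\end{equation}
For every $i<k$, the integral of $b_i^{\alpha(k-i)-1}$ over the positive part of its range in $R(T)$ is thus of order
$\rho_i(b_i^\circ)^{\alpha(k-i)-1}$. Put
\[
W=\operatorname{vol}(R(1))\prod_{i<k}(b_i^\circ)^{\alpha(k-i)-1}.
\]

If $s\le0$, then $\nu(R(T))\lesssim W\sup_{R(T)}|D_k|^{|s|/2}$. Rescale the boxes to cubes. By compactness of the unit sphere in the
space of polynomials, the average of $|D_k|^{|s|/2}$ over $R(t_0)$ is at least a constant times this supremum. This proves
\eqref{eq:goal} for $s\le0$.

From now on let $0<s<1/(k-1)$. Let $R_j(t)$ be the projection of $R(t)$ onto the first $2j-1$ coordinates, and put
$S=\sup_{R_j(1)}|D_j|>0$.

\paragraph{Step 3: Upper bound for the large box.} Fix positive values of $b_j,\dots,b_{k-1}$. Regard $D_k$ as a polynomial in
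the remaining coordinates, and rescale their ranges in $R(T)$ to $[-1,1]$. Apply Lemma~\ref{lem:disc} to
$a_k,a_{k-1},\dots,a_{j+1}$ in turn. It shows that the coefficient of the monomial with powers $2(i-1)$ in these rescaled variables is
\[
D_j\prod_{i>j}(T\rho_i)^{2(i-1)}.
\]
By \eqref{eq:free} and norm equivalence, the rescaled $D_k$ has a coefficient of size at least $cS$. This bound does not depend on
$b_j,\dots,b_{k-1}$. Since $s/2<1/(2k-2)$, Lemma~\ref{lem:sublevel} applies. Integrating out $b_j,\dots,b_{k-1}$ afterwards gives
\[
\nu(R(T))\lesssim WS^{-s/2}.
\]

\paragraph{Step 4: Lower bound for the small box.} We claim that $D_k\lesssim S$ on $R(t_0)$. This gives
$\nu(R(t_0))\gtrsim WS^{-s/2}$ and completes the proof of \eqref{eq:goal}. The claim is immediate if $j=k$, so let $j<k$.

Take $z\in R(t_0)$. Let $\wt z$ agree with $z$, except that $\wt a_{j+1},\dots,\wt a_k$ lie in $[\Lambda,\Lambda+1]$. Then
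\[
J(\wt z)=\operatorname{diag}(0,\dots,0,\wt a_{j+1},\dots,\wt a_k)+E,
\]
where $\|E\|\le C_2$ for a constant $C_2$ that does not depend on $\Lambda$. Choose $\Lambda=2C_2+1$. By norm equivalence in the last $k-j$
diagonal entries, $D_k(z)\lesssim\sup_{\wt z}D_k(\wt z)$.

Let $\wt G$ be the spectral measure of $J(\wt z)$. By Weyl's inequality it has $j$ atoms in $[-C_2,C_2]$, and its other atoms are at
least $C_2+1$. The zeros of $U_j$ lie in $[-C_2,C_2]$, so $|U_j|\ge1$ at the other atoms. Their total mass is therefore at most
$\int U_j^2\,d\wt G=q_j(z)\lesssim\eps$.

Let $G'$ be $\wt G$ conditioned on $[-C_2,C_2]$. It has exactly $j$ atoms. Its first $2j-1$ moments are within $C\eps$ of those of
$\wt G$. These equal the corresponding moments of $z$, which are within $C\eps$ of those of $G^\circ$. By Lemma~\ref{lem:box}, the
$2j-1$ coordinates of $G'$ lie in $R_j(C)$. All atoms of $\wt G$ are bounded, so
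\[
D_k(\wt z)=\Delta(\wt G)^2\lesssim\Delta(G')^2\le\sup_{R_j(C)}|D_j|\lesssim S,
\]
where the last step is norm equivalence. \qed

\subsection{Proof of Theorem \ref{thm:known}(a): coverage}\label{app:coverage}

Let $\theta$ have its means in $[-L+\delta,L-\delta]$, and set $\eps=n^{-1/2}$. There is a matrix $J=J(z)$ with spectrum $\mu_1,\dots,\mu_k$ and
with $m(z)=m(G)$. If $\theta$ has ties or zero weights, take a limit of nondegenerate matrices.

\paragraph{Step 1: A nearby ball on which all ordered means increase.} Let $\tau=\delta/2$ and define the constants
\[
\lambda_1=\tau,\qquad\kappa_i=\tau\lambda_i/256,\qquad\lambda_{i+1}=\tau\kappa_i.
\]
Then $\kappa_i=\sqrt{\lambda_i\lambda_{i+1}}/16$. Starting from $\wt q_0=1$, define recursively
\[
\rho_i=\eps/\wt q_{i-1},\qquad\wt a_i=a_i+\lambda_i\rho_i,\qquad\wt b_i=b_i+\kappa_i\rho_i,\qquad\wt q_i=\wt q_{i-1}\wt b_i.
\]
Since $\wt q_i\ge\kappa_i\eps$, the numbers $x_i=\lambda_i\rho_i$ satisfy $0<x_i\le\tau$.

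Suppose that $|a_i'-\wt a_i|\le\lambda_i\rho_i/2$ and $|b_i'-\wt b_i|\le\kappa_i\rho_i/2$ for all $i$. Then
$x_i/2\le a_i'-a_i\le3x_i/2$. Also $b_i'\ge\wt b_i/2=\rho_i/(2\rho_{i+1})$, so
\[
0\le\sqrt{b_i'}-\sqrt{b_i}\le\frac{b_i'-b_i}{\sqrt{b_i'}}\le3\kappa_i\sqrt{\rho_i\rho_{i+1}}=\frac3{16}\sqrt{x_ix_{i+1}}.
\]
For $y\in\R^k$ we have $2\sqrt{x_ix_{i+1}}\,|y_iy_{i+1}|\le x_iy_i^2+x_{i+1}y_{i+1}^2$. It follows that
\[
\frac18\sum_ix_iy_i^2\le y^\top\{J(z')-J\}y\le2\tau|y|^2.
\]
Each ordered eigenvalue of $J(z')$ thus exceeds the corresponding one of $J$, by at most $\delta$. In particular $\wt z$ represents a
measure $\wt G$ on $I$.

By Lemma~\ref{lem:box}, centered at $\wt z$, we have $d(G,\wt G)\lesssim\eps$. By the same lemma, for small $c$, every $k$-atomic measure in
$A=B_d(\wt G,c\eps)$ satisfies the inequalities assumed of $z'$. Therefore $\mu'_{(i)}>\mu_{(i)}$ for all $i$, $\Pi$-almost everywhere on $A$.
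Moreover $A\subset B_d(G,C\eps)$, and doubling gives $\Pi(A)\gtrsim\Pi(S_0)$.

\paragraph{Step 2: The posterior mass of this ball.} Take $u=1-\eta/2$, and define $t\ge1$ by $(1-\eta)(1/u+1/t)=1$.
Lemmas~\ref{lem:Z} and~\ref{lem:metric} give, for every $n$,
\[
\E Z(\cP)^u\lesssim\Pi(S_0)^u,\qquad\E Z(A)^{-t}\lesssim\Pi(S_0)^{-t}.
\]
By H\"older's inequality, $\E\,\Pi(A\mid\bY)^{-(1-\eta)}\lesssim1$. If the true $\mu_{(i)}$ lies above $\mathrm{CI}_{i,\gamma}$, then
$\Pi(A\mid\bY)\le\gamma/2$. By Markov's inequality this has probability at most $C\gamma^{1-\eta}$. The other tail follows by applying
Step 1 after the reflection $\mu\mapsto-\mu$. \qed

\subsection{Proof of Theorem \ref{thm:known}(b)}\label{app:pileup}

Put $j=k-1$, so that $sj\ge1$. Let $r=n^{-1/(8k)}$, and let $H$ be uniform on $\{r,2r,\dots,jr\}$. For large $n$ define
\[
\Lambda_n=\int_{2kr}^{L/2}x^{-sj}\,dx,\qquad M^2=\kappa\log\Lambda_n,\qquad\eps=\frac M{\sqrt n},\qquad
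G_n=(1-\eps)H+\eps\,\delta_{L/2}.
\]
The constant $\kappa>0$ is chosen below. Note that $\Lambda_n\to\infty$, that $M^2\lesssim\log n$, and that $d(G_n,H)\lesssim\eps$.

\paragraph{Step 1: Prior masses near $H$.} Represent $H$ by its $j\times j$ Jacobi matrix, extended by $b_j^H=a_k^H=0$. By scaling,
$b_i^H\asymp r^2$ for $i<j$. Lemma~\ref{lem:box} shows that $B_d(H,R)$ is described, up to constant factors in $R$, by
\begin{equation}\label{eq:Hbox}
|a_i-a_i^H|\le Rr^{2-2i},\qquad|b_i-b_i^H|\le Rr^{2-2i}\qquad(i\le j),
\end{equation}
with no constraint on $a_k$ beyond the spectrum lying in $I$.

Let $n^{-1/2}\le R\le n^{-1/2}(\log n)^2$. The right sides of \eqref{eq:Hbox} are then at most $r^{2k+4}(\log n)^2=o(r^2)$. Hence
$b_i\asymp r^2$ for $i<j$, and by Weyl's inequality,
\begin{equation}\label{eq:eigs}
\text{the eigenvalues of $J(z)$ are within $o(r)$ of }r,2r,\dots,jr,a_k.
\end{equation}
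For $2kr\le|a_k|\le L$ this gives $\Delta\asymp r^{j(j-1)/2}|a_k|^j$. The density \eqref{eq:nu} is then comparable to a fixed power of $r$
times $b_j^{\alpha-1}|a_k|^{-sj}$.

Let $F=\{\max_i|\mu_i|>\tau\}$. On $F\cap B_d(H,R)$ we have $|a_k|\ge\tau/2$ for large $n$. Integrating over \eqref{eq:Hbox}, we find a
fixed power $V_n$ of $n$ such that
\[
\Pi(F\cap B_d(H,R))\lesssim V_n(R\sqrt n)^{2j-1+\alpha},\qquad\Pi(B_d(H,n^{-1/2}))\gtrsim V_n\Lambda_n.
\]
For the second bound we restrict to $2kr\le a_k\le L/2$, where the spectrum lies in $I$.

\paragraph{Step 2: The posterior.} Let the data come from $G_n$. The shell $S_l$ lies in $B_d(H,C(M+2^l)/\sqrt n)$. In
Lemma~\ref{lem:Z}(i), use Step 1 when $2^l\le\log n$ and the bound $\Pi\le1$ otherwise. This gives
\[
\E Z(F)^{1/2}\lesssim(V_nM^{2j-1+\alpha})^{1/2}+e^{-c(\log n)^2},
\]
and the last term is negligible. Lemma~\ref{lem:Z}(ii), applied to $B_d(H,n^{-1/2})$, gives
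$1/Z(\cP)=O_P(e^{C_3M^2}/(V_n\Lambda_n))$, where $C_3$ depends on neither $\kappa$ nor $\tau$. Therefore
\[
\Pi(F\mid\bY)=O_P\big(M^{2j-1+\alpha}\Lambda_n^{C_3\kappa-1}\big)=o_P(1)\qquad\text{if }\kappa<1/C_3.
\]

\paragraph{Step 3: The largest mean is estimable.} The measure $G_n$ lies in $B_d(H,C\eps)$, so
$q_1\cdots q_{j-1}\asymp r^{j(j-1)}$ at $G_n$. Also $(\prod_i\pi_i)\Delta^2\asymp\eps r^{j(j-1)}$ there. By \eqref{eq:q}, $q_j(G_n)\asymp\eps$.

Suppose $G'$ has $k$ atoms and $d(G',G_n)\le\eps/\sqrt M$. Lemma~\ref{lem:box} gives $a_k(G')-a_k(G_n)\to0$. By \eqref{eq:eigs}, the
largest atom of $G'$ tends to $L/2$. Under any doubling prior of the form \eqref{eq:prior}, the posterior concentrates on such
$G'$, by \eqref{eq:contract}. This proves the last claim of part (b). Together with Step 2, it also shows that $\Pi$ is not
doubling. \qed

\subsection{Proof of Theorem \ref{thm:unknown}: the metric and the Jeffreys prior}\label{app:unknown}

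Let $x(P)\in\R^{2k}$ be the vector of the first $2k$ moments of $P$. Convolution with $N(0,v)$ acts on these moments by an affine
map whose matrix is unit lower triangular. This map and its inverse are bounded for bounded $v$. Below, $\xi$ denotes a standard
normal variable.

\paragraph{Step 1: $h(P,P')\asymp|x(P)-x(P')|$, and (R2) holds.} Put $e=|x(P)-x(P')|$. Cauchy--Schwarz gives $e\lesssim h$. For the
converse we may assume that $e$ is small and that $t=v-v'\ge0$. Let $F=G*N(0,t)$. The first $2k$ moments of $F$ and $G'$ differ by
$O(e)$. With $Q(y)=\prod_i(y-\mu_i')$, it follows that
\begin{equation}\label{eq:Qsq}
k!\,t^k\le\int Q^2\,dF=\int Q^2\,d(F-G')\lesssim e.
\end{equation}
The first inequality holds because $Q(\mu+\sqrt t\,\xi)$ has leading coefficient $t^{k/2}$ in $\xi$. In particular $t$ is small.

Both $p$ and $p'$ are at least $\underline p(y)=c\exp\{-(|y|+L)^2/(2v')\}$. Write $\|f\|^2=\int f^2/\underline p$, and let $\phi_{v'}$ be the density
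of $N(0,v')$. Then $\|\phi_{v'}^{(l)}(\cdot-\mu)\|\le Ce^{C\mu^2}$ for $l\le2k$ and $\mu\in\R$. Hermite interpolation in $\mu$, at the doubled
nodes $\mu_1',\dots,\mu_k'$, gives
\[
\phi_{v'}(\cdot-\mu)=\sum_{l<2k}f_l\,\mu^l+f_\mu^*\,Q(\mu)^2,\qquad\|f_l\|\le C,\quad\|f^*_\mu\|\le Ce^{C\mu^2}.
\]
The norm bounds hold because divided differences are averages of derivatives. Integrating against $F-G'$,
\[
\|p-p'\|\lesssim e+\int e^{C\mu^2}Q(\mu)^2\,dF(\mu)\lesssim e+\sum_i\pi_i\,\E\big\{e^{\xi^2/4}Q(\mu_i+\sqrt t\,\xi)^2\big\}.
\]
By norm equivalence for polynomials in $\xi$, the last sum is at most $C\int Q^2\,dF\lesssim e$. Thus the $\chi^2$ divergence is $O(e^2)$ in
both directions. This proves the metric equivalence and (R2), and (R1) follows from the equivalence.

\paragraph{Step 2: The Jeffreys density.} As in \eqref{eq:vdm}, $\sqrt{\det\mathcal I(\theta)}\asymp|\det\partial x/\partial\theta|$. Fix $\theta$ and undo
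the convolution at its value of $v$. Then replace the monomial $y^{2k}$ by $Q(y)^2$, where now $Q(y)=\prod_i(y-\mu_i)$. Neither operation
changes the determinant. In the new last row, the derivatives in $\pi$ and $\mu$ vanish. The derivative in $v$ is
\[
\tfrac12\int(Q^2)''\,dG=\sum_i\pi_iQ'(\mu_i)^2.
\]
With \eqref{eq:vdm}, this proves \eqref{eq:jeffreys}. Outside a null set of parameters, $\theta\mapsto x(P_\theta)$ is $k!$-to-one. In the
coordinates $x$, the prior is therefore comparable to Lebesgue measure on $x(\cP)$. In particular $\Pi(B(P,\eps))\lesssim\eps^{2k}$.

\paragraph{Step 3: The matching lower bound.} Let $P=G*N(0,v)\in\cP_\delta$, and let $\eps$ be small. Consider the vectors $m$ in the
moment space of $[-L+\delta,L-\delta]$ that are within $\eps$ of $m(G)$. By convexity they fill a volume of at least $c\eps^{2k-1}$. Let $G_m$ be the
measure with at most $k$ atoms and moment vector $m$.

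For $t>0$, let $G_{m,t}$ be the $k$-point Gauss quadrature of $F_t=G_m*N(0,t)$. Its error is
\[
e_m(t)=m_{2k}(F_t)-m_{2k}(G_{m,t})=\min_{Q\text{ monic},\ \deg Q=k}\int Q^2\,dF_t.
\]
This function is continuous, tends to zero as $t\to0$, and is at least $k!\,t^k$. So each $u\in(0,\eps]$ equals $e_m(t)$ for some
$t\le\eps^{1/k}$.

Each node of $G_{m,t}$ equals $\int yQ(y)^2\,dF_t/\int Q^2\,dF_t$, where $Q$ has degree $k-1$ and vanishes at the other nodes. By norm
equivalence, $\E\{|\xi|\,Q(\mu+\sqrt t\,\xi)^2\}\lesssim\E Q(\mu+\sqrt t\,\xi)^2$. The nodes are thus within $C\sqrt t$ of $[-L+\delta,L-\delta]$.

Hence, for small $\eps$, the mixture $G_{m,t}*N(0,v-t)$ belongs to the model. Its moment vector is that of $G_m*N(0,v)$, with the last
coordinate reduced by $u$. As $m$ and $u$ vary, these vectors fill a volume of at least $c\eps^{2k}$. By the last claim of
Lemma~\ref{lem:metric}, they are within $C\eps$ of $x(P)$. We conclude that $\Pi(B(P,\eps))\asymp\eps^{2k}$ on $\cP_\delta$ for all $\eps\le1$, so $\Pi$ is
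doubling there. The set $\cP_\delta$ is connected, and Theorem~\ref{thm:criterion}(a) applies.

\subsection{Proof of Theorem \ref{thm:unknown}: the sequence $P_n$}\label{app:unknown2}

Put $P_0=N(0,v_0)$, $M^2=\kappa\log n$ and $\eps=t_n^k=M/\sqrt n$. The measure $\Gamma_t$ shares its first $2k-1$ moments with $N(0,t)$, and its
next moment is smaller by $k!\,t^k$. So $x(P_n)$ is $x(P_0)$ with the last coordinate reduced by $k!\,\eps$. For a mixture $P'=G'*N(0,v')$, write
$t=v_0-v'$.

\paragraph{Step 1: The variance is estimable.} Suppose that $|x(P')-x(P_n)|\le\eta\eps$. If $t\ge0$, undoing the convolution with
$N(0,v')$ gives
\[
d(G',\Gamma_t)\lesssim\eta\eps,\qquad m_{2k}(G')-m_{2k}(\Gamma_t)=k!\,(t^k-\eps)+O(\eta\eps).
\]
The last claim of Lemma~\ref{lem:metric} then yields $|t^k-\eps|\lesssim\eta\eps$.

If $t<0$, then $0\le m_2(G')=t+O(\eta\eps)$, so $|t|\lesssim\eta\eps$. We may then replace $v'$ by $v_0$ and $\eta$ by $C\eta$. The previous case gives
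$\eps\lesssim\eta\eps$, which is impossible for small $\eta$.

Thus $t/t_n\to1$ as $\eta\to0$. Since $M\to\infty$, \eqref{eq:contract} shows that the posterior of $(v-v_n)/t_n$ converges to zero under
every prior that is doubling on a set $\cP_\delta$ containing the $P_n$. This finishes part (b).

\paragraph{Step 2: Prior mass at $P_0$.} Now let $\Pi$ be as in part (a), and let $R$ be small. Impose the conditions
\[
\min_i\pi_i\ge\frac1{2k},\qquad|m_1(G')|\le cR,\qquad\max_i|\mu_i-\mu_1|\le cR^{1/3},\qquad|v'+\operatorname{Var}(G')-v_0|\le cR.
\]
The first $2k$ cumulants of $P'$ are then within $O(cR)$ of those of $P_0$. For small $c$ this gives
\begin{equation}\label{eq:nullmass}
\Pi(B(P_0,R))\gtrsim R^{2+(k-1)/3}.
\end{equation}

\paragraph{Step 3: Prior mass of the correct variances.} Let $R_n=n^{-1/2}(\log n)^2$ and
\[
A=\{P'\in B(P_0,R_n):t\ge t_n/2\}.
\]
On $A$, the first $2k$ moments of $G'$ are within $CR_n$ of those of $N(0,t)$. As in \eqref{eq:Qsq}, this forces $t^k\lesssim R_n$.

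The Jacobi coordinates of $\Gamma_t$ are $a_i=0$ and $b_i=it$. By Lemma~\ref{lem:box}, those of $G'$ satisfy
\[
|a_i'|\lesssim R_nt^{1-i}\quad(i\le k),\qquad|b_i'-it|\lesssim R_nt^{1-i}\quad(i<k).
\]
Since $R_n\lesssim t^k(\log n)^2$, these bounds are $o(\sqrt t)$ and $o(t)$ respectively. Hence $J(z')/\sqrt t$ converges uniformly to the Jacobi
matrix of $\Gamma_1$. The weights of $G'$ are therefore bounded below, and the prior density is bounded on $A$.

For fixed $t$, the box above has volume $O(R_n^{2k-1}t^{-(k-1)^2})$. By \eqref{eq:jac}, $d\pi\,d\mu\lesssim t^{1-k}dz$ on it. Thus
\begin{equation}\label{eq:altmass}
\Pi(A)\lesssim\int_{t_n/2}^\infty R_n^{2k-1}t^{-k(k-1)}\,dt\lesssim(\log n)^C\,n^{-(k+1/k)/2}.
\end{equation}

\paragraph{Step 4: The posterior.} Let the data come from $P_n$. Points outside $B(P_0,R_n)$ are at distance at least $R_n/2$ from $P_n$.
By Lemma~\ref{lem:Z}(i), their contribution to $Z$ is $O_P(e^{-c(\log n)^4})$. Also $Z(A)=O_P(\Pi(A))$.

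Lemma~\ref{lem:Z}(ii) and \eqref{eq:nullmass}, with $R=n^{-1/2}$, give
$1/Z(\cP)=O_P(n^{C_4\kappa+1+(k-1)/6})$, where $C_4$ does not depend on $\kappa$. For every $k\ge2$,
\[
\frac{k+1/k}2-1-\frac{k-1}6=\frac k3+\frac1{2k}-\frac56\ge\frac1{12}.
\]
If $\kappa<1/(12C_4)$, then \eqref{eq:altmass} shows that the posterior mass of $\{t\ge t_n/2\}$ tends to zero. The complement of this event is
$\{v>v_n+t_n/2\}$. By Step 1, $\Pi$ cannot be doubling. \qed

\subsection{Proofs for Section \ref{sec:ps}}\label{app:ps}

\begin{proof}[Proof of Proposition \ref{prop:two}]
The model is a compact subset of the one with $k=2$ and unknown weights, so (R1) and (R2) hold. Let $\bar\mu$ and $\bar v$ be the overall mean and
variance, and let $\Delta$ now denote the signed difference of the means. The second, third and fourth cumulants are
\[
\bar v=v+\pi(1-\pi)\Delta^2,\qquad\pm\pi(1-\pi)(1-2\pi)\Delta^3,\qquad\pi(1-\pi)\{1-6\pi(1-\pi)\}\Delta^4.
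\]
By Lemma~\ref{lem:metric} and Step 1 of Appendix~\ref{app:unknown}, $h$ is comparable to
\[
\begin{cases}
|\bar\mu-\bar\mu'|+|\Delta^2-\Delta'^2|+|1-2\pi|\,|\Delta^3-\Delta'^3|,&v\text{ known},\\
|\bar\mu-\bar\mu'|+|\bar v-\bar v'|+|\Delta^3-\Delta'^3|,&v\text{ unknown},\ \pi\ne1/2,\\
|\bar\mu-\bar\mu'|+|\bar v-\bar v'|+|\Delta^4-\Delta'^4|,&v\text{ unknown},\ \pi=1/2.
\end{cases}
\]
The change to these coordinates has unit Jacobian. For an interior parameter and small $\eps$, the ball of radius $\eps$ therefore has prior
mass of order
\[
\eps^{a}\min\big(\eps^{1/b},\ \eps/|\Delta|^{b-1}\big),
\]
with $(a,b)=(1,2)$, $(2,3)$ and $(2,4)$ in the three cases. In the first case the lower bound uses only those $\Delta'$ with the sign of
$\Delta$. Each of these expressions is doubling in $\eps$, uniformly in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ps}]
We reduce the model to finitely many moments by a Noetherian argument, in the spirit of \citet{Watanabe}.

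\paragraph{Step 1: A local envelope.} Fix $\theta_0,\theta_0'\in\Theta$ with the same law. Distinct Gaussian densities are linearly independent, and the
weights are positive. So in each cell the two parameters have the same set of component pairs $(\mu,\Sigma)$. For such a pair write
$\Xi(y)=(y-\mu)^\top\Sigma^{-1}(y-\mu)$, and let $\underline p=c\sum e^{-2\Xi/3}$, summing over the pairs in the cell.

For small $c$, we have $p_\theta\ge\underline p$ for all real $\theta$ near $\theta_0$ or $\theta_0'$. For complex $\theta$ near these points,
$|p_\theta|\le C\sum e^{-2\Xi/5}$. Since $4/5>2/3$, the functions
\[
u(\theta,\theta')=(p_\theta-p_{\theta'})/\sqrt{\underline p}
\]
have a common square-integrable bound. Hence $f_g=\langle u,g\rangle$ is analytic on a fixed neighborhood of $(\theta_0,\theta_0')$, for every $g\in L^2$.

\paragraph{Step 2: Finitely many test functions suffice.} The ring of germs of real analytic functions is Noetherian. The ideal generated by all
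the $f_g$ is therefore generated by some $f_{g_1},\dots,f_{g_N}$. For large integers $j$, let $E_j$ be the set of $g$ such that
$|f_g|\le j\sum_i|f_{g_i}|$ on the ball of radius $1/j$ about $(\theta_0,\theta_0')$. These sets are closed, convex and symmetric, and their union is $L^2$.
By Baire's theorem, one of them contains a ball about the origin. Thus
\[
\|u\|_2\le C\sum_{i\le N}|\langle u,g_i\rangle|\qquad\text{near }(\theta_0,\theta_0').
\]
Replace each $g_i$ by a bounded, compactly supported function within $1/(2CN)$ of it in $L^2$. The inequality then holds with $2C$ in place of $C$.
The functions $\psi_i=g_i/\sqrt{\underline p}$ are now bounded, so near $(\theta_0,\theta_0')$,
\[
h(P_\theta,P_{\theta'})\le\chi^2(P_\theta\|P_{\theta'})^{1/2}\le\|u\|_2\lesssim\sum_i\Big|\int\psi_i\,d(P_\theta-P_{\theta'})\Big|\lesssim h(P_\theta,P_{\theta'}).
\]

\paragraph{Step 3: Conclusion.} Finitely many of these neighborhoods cover the compact set $\{(\theta,\theta'):P_\theta=P_{\theta'}\}$. By compactness
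they also cover all pairs with $h(P_\theta,P_{\theta'})\le r_0$, for some $r_0>0$. This proves (R2). Collecting the functions $\psi_i$ from all the
neighborhoods gives a map into a Euclidean space that is bi-Lipschitz on every ball of radius $r_0/2$, with uniform constants. Together with compactness,
this proves (R1).

Finally, \citet{VK} prove that every compact metric space with the covering property (R1) carries a doubling probability measure. Applying their theorem to
$(\cP,h)$ gives the required prior.
\end{proof}

\end{document}
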